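# FROM PAINLEVÉ VI TO THE GARNIER SYSTEMS: A BILINEAR FORM WITH ONE τ-FUNCTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a bilinear form of the Garnier systems, the extensions of P$_{\rm VI}$ to any number of variables. It is a fourth-order Hirota equation for a single τ-function, depending on an equianharmonic quadruple of points. The main result is the converse: outside finitely many choices of the exponents, every nondegenerate solution with the required homogeneity is an isomonodromic τ-function. For one of the excluded choices, no bilinear equations for τ alone can have this property. A trilinear equation characterizes τ for all exponents.

## 1. Introduction

A bilinear form of P$_{\rm VI}$ was obtained by Ohta, Ramani, Grammaticos and Tamizhmani [1] as a limit of that of $q$-P$_{\rm VI}$. It consists of eight equations for eight τ-functions. A much shorter form is now standard: a fourth-order equation for one τ-function. Bershtein and Shchechkin [2] used it to prove the conformal block expansion, Hosoi and Sakai [3] characterized it by its fixed singularities, and it has recently been quantized [4].

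Less is known for the Garnier systems, which describe the deformations of a $2\times2$ Fuchsian system with any number of poles [5]. Tsuda [6] and Suzuki [7] found bilinear relations that couple a τ-function to its Schlesinger transforms. Korotkin and Samtleben [8] derived equations of third and fourth order for the logarithm of one τ-function. These are necessary conditions, and they asked which set of equations for τ is equivalent to the Schlesinger system. To our knowledge the question has remained open.

We answer it here with an equation that is bilinear and has the same form for every number of poles. The equation is derived in Sections 2 and 3, and the equivalence is proved in Section 4. Section 5 treats the exceptional exponents.

Two ideas are borrowed. The use of an $sl_2$ trace identity and of the vector fields $\sum t_j^p\partial_j$ comes from [8]. The four-point form of the equations, and the recovery of algebraic relations from their compatibility, follow Baker's treatment of hyperelliptic functions [9], which is the autonomous analogue of our problem. Already there, some of the fourth-order equations are not of Hirota type once the genus exceeds two [9,10]. The difficulty is to show that the bilinear ones imply the rest.

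## 2. The τ-function and its trilinear equation

Put $t_{jk}=t_j-t_k$ and $\partial_j=\partial/\partial t_j$. We take the Garnier system in Schlesinger form, for traceless $2\times2$ matrices $A_1,\dots,A_n$:
$$\partial_kA_j=\frac{[A_k,A_j]}{t_{kj}}\quad(k\ne j),\qquad \sum_k\partial_kA_j=0.\tag{2.1}$$
The case $n=3$ is P$_{\rm VI}$. The exponents enter through the constants $c_j={\rm tr}A_j^2$ and $c={\rm tr}(\sum A_j)^2$, the latter belonging to the pole at infinity. The τ-function [11] is defined by $\partial_j\log\tau=\sum_{k\neq j}{\rm tr}(A_jA_k)/t_{jk}$. It obeys
$$\sum\partial_j\tau=0,\qquad \sum t_j\partial_j\tau=\tfrac12\Big(c-\sum c_j\Big)\tau.\tag{2.2}$$

We call *admissible* any nonvanishing holomorphic solution of (2.2) on a ball where the $t_j$ are distinct. All statements below are local. For an admissible τ, put $F=\log\tau$, denote its derivatives by subscripts, and define
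$$G_{jk}=t_{jk}^2F_{jk}+c_j\delta_{jk},\qquad T_{jkl}=t_{jk}t_{jl}t_{kl}F_{jkl}.\tag{2.3}$$
Thus $G$ is a symmetric tensor and $T$ is a 3-form. Their components are invariant under translations and dilations of $t$. From (2.2),
$$\sum_kF_{jk}=\sum_lF_{jkl}=0,\qquad\sum_kt_kF_{jk}=-F_j,\qquad\sum_lt_lF_{jkl}=-2F_{jk}.\tag{2.4}$$
Hence $\sum_{j,k} G_{jk}=c$ and $F_j=\sum_{k\ne j}G_{jk}/t_{jk}$. In particular, $G$ determines τ up to a constant factor.

We evaluate tensors on the vectors $\xi_x=\sum\partial_j/(x-t_j)$, writing $G(x,y)$ for $G(\xi_x,\xi_y)$ and $G(1,2)$ for $G(x_1,x_2)$. Tensors then correspond to the rational functions which, in each argument, vanish at infinity and have at most simple poles, located at the $t_j$. Similarly we write $F[12]=\sum F_{jk}/((x_1-t_j)(x_2-t_k))$, and so on.

Let $x_{\mu\nu}=x_\mu-x_\nu$ and $\Delta=x_{12}x_{13}x_{23}$. Expanding the prefactors in (2.3) in powers of $x_1-t_j$, $x_2-t_k$, $x_3-t_l$ and using (2.4), we find
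$$G(1,2)=x_{12}^2F[12]+F[1]+F[2]+\gamma_{12},\qquad \gamma_{12}=\sum_j\frac{c_j}{(x_1-t_j)(x_2-t_j)},\tag{2.5}$$
$$T(1,2,3)=\Delta F[123]+2\sum_{\rm cyc}x_{23}F[23].\tag{2.6}$$

Let $\nabla_y$ differentiate the *components* of a tensor along $\xi_y$. In $\sum_l\partial_lG_{jk}/(y-t_l)$, the invariance of $G_{jk}$ allows us to subtract from $1/(y-t_l)$ its linear interpolant at $t_j,t_k$. The remainder is $t_{lj}t_{lk}/((y-t_j)(y-t_k)(y-t_l))$, and this gives
$$(\nabla_yG)(1,2)=\Big(\frac1{y-x_1}-\frac1{y-x_2}\Big)T(y,1,2).\tag{2.7}$$
So $T\equiv0$ exactly when τ is a constant times a product of powers of the $t_{jk}$. We call such a τ *elementary*.

Next define
$$Q(y;1,2,3)=2\sum_{\rm cyc}\Big(\frac1{y-x_2}-\frac1{y-x_3}\Big)G(y,1)G(2,3),\qquad E=\nabla T-Q.\tag{2.8}$$
The poles at $y=x_\mu$ cancel, so $Q$ and $E$ are tensors.

For a solution of (2.1), differentiation of $\log\tau$ gives $G_{jk}={\rm tr}A_jA_k$ and $T_{jkl}={\rm tr}A_j[A_k,A_l]$. The matrix $A(x)=\sum A_j/(x-t_j)$ satisfies $(\nabla_yA)(x)=[A(y),A(x)]/(y-x)$. The $sl_2$ identity
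$${\rm tr}\,[X,Y][Z,W]=2({\rm tr}XW\,{\rm tr}YZ-{\rm tr}XZ\,{\rm tr}YW)$$
then shows that $E=0$.

We now express $E$ through $F$ for any admissible τ. Differentiating an argument $\xi_x$ along $\xi_y$ amounts to applying ${\cal R}f(x)=\partial_x\frac{f(x)-f(y)}{x-y}$. For a polynomial $h$ of degree at most two,
$${\cal R}(hf)-h{\cal R}f=h'(x)\frac{f(x)-f(y)}{x-y}+\tfrac12h''f(y).$$
Applied to (2.6) with $y=x_4$, this yields
$$(\nabla_{x_4}T)(1,2,3)=\Delta F[1234]+\sum_{\rm cyc}\Big\{x_{23}F[234]-\frac{\partial\Delta}{\partial x_1}\frac{F[123]-F[234]}{x_{14}}-2\frac{F[23]-F[34]}{x_{24}}+2\frac{F[23]-F[24]}{x_{34}}\Big\}.$$
Collecting terms, we obtain $E(4;1,2,3)=\Delta\,e$, where
$$e=F[1234]+\sum_{(4)}\frac{x_{12}+x_{13}+x_{14}}{x_{12}x_{13}x_{14}}F[234]+2\sum_{(3)}\frac{F[12]+F[34]-G(1,2)G(3,4)}{x_{13}x_{14}x_{23}x_{24}}.\tag{2.9}$$
Here $\sum_{(k)}$ is the sum of the $k$ distinct terms obtained by permuting the four points. The function $e$ is symmetric in the four points and regular where they coincide. Its terms in $\tau^{-4}$ cancel, so $\tau^3e=0$ is a trilinear equation. It is a generating form for fourth-order equations of the kind found in [8].

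We shall also need its compatibility condition. Put $u_\mu=1/(z-x_\mu)$, $\tilde u_\mu=1/(y-x_\mu)$, $u_{\mu\nu}=u_\mu-u_\nu$, and similarly $\tilde u_{\mu\nu}$. By (2.7) and $u_\mu-\tilde u_\mu=(y-z)u_\mu\tilde u_\mu$, the difference $(\nabla_yQ)(z;1,2,3)-(\nabla_zQ)(y;1,2,3)$ equals
$$2\sum_{\rm cyc}\Big\{u_{23}\tilde u_{23}\big(G(z,1)T(y,2,3)-G(y,1)T(z,2,3)\big)+(u_{12}\tilde u_{12}-u_{13}\tilde u_{13})G(2,3)T(y,z,1)\Big\}.$$
Second derivatives of $T$ commute. Writing $G_x=G(x,\cdot)$ and regrouping, we therefore get
$$(\nabla_yE)(z;1,2,3)-(\nabla_zE)(y;1,2,3)=2\sum_{\rm cyc}u_{23}\tilde u_{23}\,(G_{x_1}\wedge T)(y,z,2,3).\tag{2.10}$$

## 3. Bilinear form of the Garnier systems

The equation $e=0$ becomes bilinear when the four points are *equianharmonic*, that is, when their cross-ratio is $e^{\pm i\pi/3}$:
$$x_{12}^2x_{34}^2+x_{13}x_{14}x_{23}x_{24}=0.\tag{3.1}$$
This condition is symmetric in the four points. Introduce
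$$D_\mu=\sum_j\frac{\partial_j-\partial_j'}{x_\mu-t_j},\qquad S_\mu=\sum_j\frac{\partial_j+\partial_j'}{x_\mu-t_j},\qquad\Lambda_{\mu\nu}=S_\mu+S_\nu+2\gamma_{\mu\nu}.$$
Here $\partial_j$ and $\partial_j'$ act on the first and second factor of $\tau\cdot\tau$, and never on the coefficients. The bilinear equation is
$$\boxed{\Big(D_1D_2D_3D_4+\sum_{(6)}\frac{\Lambda_{12}D_3D_4}{x_{12}^2}+\sum_{(3)}\frac{\Lambda_{12}\Lambda_{34}-D_1D_2-D_3D_4}{x_{12}^2x_{34}^2}\Big)\tau\cdot\tau=0}\tag{3.2}$$
for all distinct points satisfying (3.1). It is rational in the $x_\mu$, so for each $n$ it amounts to finitely many bilinear differential equations.

To compare it with (2.9), put $\ell_{12}=F[1]+F[2]+\gamma_{12}$. After division by $2\tau^2$, the operators give
$$\begin{aligned}D_1D_2&:\ F[12],\\ D_1D_2D_3D_4&:\ F[1234]+2\textstyle\sum_{(3)}F[12]F[34],\\ \Lambda_{12}D_3D_4&:\ F[134]+F[234]+2\ell_{12}F[34],\\ \Lambda_{12}\Lambda_{34}&:\ F[13]+F[14]+F[23]+F[24]+2\ell_{12}\ell_{34}.\end{aligned}$$
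On (3.1), the products $x_{12}x_{34}$, $x_{13}x_{42}$, $x_{14}x_{23}$ are proportional to the cube roots of unity, so $\sum_{(3)}(x_{12}x_{34})^{-2}=0$. The three numbers $1/x_{1\nu}$ form an equilateral triangle, so the coefficient of $F[234]$ in (2.9) equals $\sum_\nu x_{1\nu}^{-2}$. With (2.5), it follows that the left-hand side of (3.2) is $2\tau^2e$. This proves the first part of our main result.

**Theorem 1.** *(i) For all $n$ and all exponents, the τ-function of every solution of (2.1) satisfies (3.2).*

*(ii) Suppose that*
$$c\notin\{0,\ \tfrac12,\ \tfrac43,\ \tfrac{35}{12}\},\tag{3.3}$$
*the $c_j$ being arbitrary. Let τ be admissible, not elementary, and dependent on at least four of the $t_j$. If τ satisfies (3.2), then it is the τ-function of a solution of (2.1) with the given $c_j$ and $c$.*

Any pole of the Fuchsian system can be sent to infinity before (3.2) is written. The theorem thus gives an equivalent bilinear form unless all $n+1$ constants lie in the set (3.3).

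For $n=3$, the function $e\prod_{\mu,j}(x_\mu-t_j)$ does not depend on the $x_\mu$, and (3.2) is a single equation. It is the derivative of the σ-form $T_{123}^2+2\det G=0$ of P$_{\rm VI}$, with the factor $T_{123}$ removed, as in [2,3]. That equation leaves one integration constant undetermined. Part (ii) shows that no such constant survives when τ depends on more variables.

## 4. From the bilinear form back to the Garnier system

We now prove part (ii). We first show that the leading coefficient of $e$ at $x_4=\infty$ vanishes identically, and then construct the matrices.

### Two identities

Let $v_p=\sum t_j^p\partial_j$, so that $\xi_x=\sum_{p\ge0}x^{-p-1}v_p$, and let $\iota_p$ be contraction with $v_p$. A dot denotes the derivative of components along $v_2$. The operators $d_s=\sum t_j^s\,dt_j\wedge\partial_j$ on forms anticommute, and $d_0=d$. Let $M$ multiply each component $\beta_{jk\cdots}$ of a form by $t_j+t_k+\cdots$. Directly from the definitions,
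$$d\dot\beta=(d\beta)^{\textstyle\cdot}+2d_1\beta,\qquad(d_1\iota_1+\iota_1d_1)\beta=\dot\beta+M\beta,\qquad(d_2\iota_0+\iota_0d_2)\beta=\dot\beta.\tag{4.1}$$

Introduce the forms
$$\alpha=G(v_0,\cdot),\qquad\eta=\iota_0T,\qquad\Gamma_{jk}=t_{jk}G_{jk},$$
$$\epsilon=\dot T-2\alpha\wedge\Gamma,\qquad\phi=\iota_0\epsilon,\qquad N=cT-\alpha\wedge\eta.$$
Note that $\alpha(v_0)=c$. Letting $x_1\to\infty$ in (2.7) gives
$$(\nabla_y\alpha)(x)=\frac{\eta(y,x)}{y-x}.\tag{4.2}$$
Hence $d\alpha=0$, $d_1\alpha=\eta$ and $\dot\alpha=\iota_1\eta$. From (2.3) we have $T=d_2d_1dF$ and $d\Gamma=-3T$. Translation invariance then gives $d\iota_0\Gamma=3\eta$.

Expanding (2.8) at $y=\infty$, we find $E(y;\cdot)=y^{-3}\epsilon+O(y^{-4})$. So (3.2) implies that **$\epsilon(x_1,x_2,x_3)$ vanishes on all equilateral triangles.** Put $\zeta=e^{i\pi/3}$, take $x_2=x_3+\zeta x_{13}$, and let $x_1\to\infty$. The first two orders give, in turn,
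$$\iota_1\phi=0,\qquad\iota_2\phi=0.\tag{4.3}$$

Now apply $d$ to $\dot\eta=2c\Gamma-2\alpha\wedge\iota_0\Gamma+\phi$. The left-hand side is closed by (4.1), and we obtain
$$d\phi=6N.\tag{4.4}$$
The components of φ are homogeneous of degree one. Cartan's formula and (4.3) therefore give $\iota_1d\phi=3\phi$, that is, $\iota_1N=\phi/2$.

From the definition of $N$,
$$\dot N=c\epsilon-\alpha\wedge\phi-\iota_1\eta\wedge\eta,\qquad d_1N=-\eta\wedge\eta.\tag{4.5}$$
The second relation and (4.1) give $d_1\iota_1N=\dot N+MN+2\iota_1\eta\wedge\eta$. Eliminating $\iota_1\eta\wedge\eta$, we reach the first identity:
$$12(c\epsilon-\alpha\wedge\phi)=(d\phi)^{\textstyle\cdot}-Md\phi+3d_1\phi.\tag{4.6}$$

By (4.1), $d_2\eta=\dot T$. Hence $\eta\wedge d_2\eta=d_1(\alpha\wedge\dot T)=d_1(\alpha\wedge\epsilon)$. Applying $d_2$ to the second relation in (4.5) gives the second identity:
$$d_2d_1d\phi=-12\,d_1(\alpha\wedge\epsilon).\tag{4.7}$$
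Both identities are linear in $\epsilon$ and φ.

### The vanishing of $\epsilon$

Write $\beta\langle p,q,\dots\rangle=\beta(v_p,v_q,\dots)$, and call $p+q+\cdots$ the weight of this moment. We have
$$(d_s\beta)\langle p_0,\dots,p_k\rangle=\sum_i(-1)^iv_{p_i+s}\big(\beta\langle\dots\rangle\big)+\sum_{i<i'}(-1)^{i+i'}(p_{i'}-p_i)\,\beta\langle p_i+p_{i'}+s-1,\dots\rangle,\tag{4.8}$$
where the dots stand for the unused indices. For a 3-form we also have
$$(\dot\beta-M\beta)\langle p,q,r\rangle=v_2\big(\beta\langle p,q,r\rangle\big)-\sum_{\rm cyc}(p+1)\beta\langle p+1,q,r\rangle.$$

Suppose $\phi\not\equiv0$. Let $w$ be the least weight of a moment of φ that is not identically zero, and put $\varphi_k=\phi\langle k,w-k\rangle=-\varphi_{w-k}$. Let $m$ be the least $k$ with $\varphi_k\not\equiv0$. By (4.3), $m\ge3$, and by antisymmetry $w\ge2m+1$.

The moments of $d\phi$ with positive indices vanish in weights up to $w$. In weight $w+1$, the only surviving derivative in (4.8) is $v_1\varphi_q=(w+1)\varphi_q$. So, for $p\ge1$ and $q,r\ge2$,
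$$d\phi\langle p,q,r\rangle=\sum_{\rm cyc}(q-p)\varphi_r+(w+1)\delta_{p1}\varphi_q.\tag{4.9}$$
In the same way, $d_1\phi\langle p,q,r\rangle$ vanishes in weights below $w$ and equals $\sum_{\rm cyc}(q-p)\varphi_r$ in weight $w$.

Since $c\neq0$, (4.6) shows that all moments of $\epsilon$ of weight below $w$ vanish. (Those with an index 0 are moments of φ.) In weight $w$, for $p\ge1$ and $q,r\ge2$, it gives
$$12c\,\epsilon\langle p,q,r\rangle=-\sum_{\rm cyc}(q-p)\psi_r-(w+1)\delta_{p1}\psi_q,\qquad\psi_k=(w-k)\varphi_k+(k+1)\varphi_{k+1}.$$
Here $\psi_k=0$ for $k<m-1$ and for $k>w-m$, while $\psi_{m-1}=-\psi_{w-m}=m\varphi_m$. Thus the moments of weight $w$ vanish when $p+q<m$. For $p+q=m$ and $p<q$,
$$12c\,\epsilon\langle p,q,w-m\rangle=\varphi_m\times\begin{cases}12c,&p=0,\\-4m,&p=1,\\m(q-p),&p\ge2.\end{cases}$$

Dilating an equilateral triangle to infinity shows that
$$\sum_{p+q+r=w}\epsilon\langle p,q,r\rangle\, x_1^{-p}x_2^{-q}x_3^{-r}$$
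also vanishes on equilateral triangles. Let $(x_1,x_2,x_3)$ tend to $(1,\zeta,0)$. The most singular term yields
$$12c\sin\frac{m\pi}6-4m\sin\frac{(m-2)\pi}6+m\sum_{2\le p<m/2}(m-2p)\sin\frac{(m-2p)\pi}6=0.\tag{4.10}$$
For $m=3,4,5$ this requires $12c=6,16,35$ respectively, which (3.3) excludes. For $m=6$ the left-hand side equals $-6\sqrt3$. Hence $m\ge7$.

To exclude $m\ge7$ we evaluate (4.7) on positive indices of weight $w$. The right-hand side involves only moments of $\epsilon$ of weight below $w$, and vanishes. On the left, $d_1$ and $d_2$ act only through the second sum in (4.8), which we denote by $\delta_s$.

Regard moments with positive indices as coefficients in the exterior algebra on symbols $\vartheta^1,\vartheta^2,\dots$. Then $\delta_s$ is the antiderivation with
$$\delta_s\vartheta^k=-\Theta_{k+1-s},\qquad\Theta_k=\sum_{1\le p<q,\ p+q=k}(q-p)\,\vartheta^p\wedge\vartheta^q.$$
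We have $\delta_s\Theta_k=0$, because $\sum_{\rm cyc}(q-p)(r-p-q-s+1)=0$.

With $\Phi=\frac12\sum\varphi_k\vartheta^k\wedge\vartheta^{w-k}$, the right-hand side of (4.9) is $\delta_0\Phi+(w+1)\vartheta^1\wedge\Phi$. The Leibniz rule gives $\delta_2\delta_1\delta_0\Phi=0$, and $\delta_1\vartheta^1=\delta_2\vartheta^1=0$. So (4.7) reduces to
$$\vartheta^1\wedge\sum_k\varphi_k\,\Theta_k\wedge\Theta_{w-k-1}=0.$$
Put $\chi_k=\varphi_k-\varphi_{k+1}$. The component $\langle1,2,3,p,q\rangle$, with $p,q\ge4$ and $p+q=w-6$, reads
$$(q-p)\chi_5-(p-2)(q-3)\chi_{p+2}+(p-3)(q-2)\chi_{p+3}=0.$$
As $\chi_5=0$, the functions $\chi_6,\dots,\chi_{w-7}$ are positive rational multiples of one another. Their sum is $2\varphi_6=0$. They therefore all vanish, and so do all the $\varphi_k$. This is a contradiction.

Thus $\phi=0$. By (4.4)–(4.6),
$$\epsilon=0,\qquad cT=\alpha\wedge\eta,\qquad\eta\wedge\eta=0.\tag{4.11}$$

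### The rank of $G$

Since τ is not elementary, we may assume $\eta\ne0$. By (4.11), η is the exterior product of two covectors. They span a plane $U$ that annihilates $v_0$. We claim that $g=G-\alpha\otimes\alpha/c$ lies in $U\otimes U$.

Because $\epsilon=0$ and $e$ is symmetric, $e=O(x_\mu^{-4})$ in each variable. Hence $E$ is annihilated by $v_0$ in every slot, and by $v_1$ and $v_2$ in the first. Let
$${\cal L}=v_2+z^2\partial_z+\sum_{\mu=1}^3x_\mu^2\partial_{x_\mu}.$$
It acts on the components of $\xi_x$ by ${\cal L}\xi_x=v_0-2x\xi_x$.

Take the coefficient of $y^{-3}$ in (2.10). On the left it is $(\dot E+2zE)(z;1,2,3)$. On the right we use $\iota_0(G_x\wedge T)=-g_x\wedge\eta$, which follows from (4.11). The result is
$$\Delta\,\big({\cal L}+4(z+x_1+x_2+x_3)\big)\,e(x_1,x_2,x_3,z)=-2\sum_{\rm cyc}\frac{x_{23}^2\,(g_{x_1}\wedge\eta)(z,2,3)}{(z-x_2)(z-x_3)}.$$
The locus $x_1=x_2=x_3=x$ is a limit of equianharmonic quadruples, so $e$ vanishes on it, and $\cal L$ is tangent to it. Divide by Δ and pass to this locus, using $\sum_{\rm cyc}x_{23}^3=-3\Delta$. We get
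$$(g_x\wedge\eta)(\xi_z,\xi_x,\partial_x\xi_x)=0\qquad\text{for all }x,z.$$
Now $\eta(\xi_x,\partial_x\xi_x)$ is the Wronskian of two independent rational functions, so it is nonzero for generic $x$. The last equation then places $g_x$ in $U$. The $\xi_x$ span the tangent space and $g$ is symmetric, so the claim follows.

### Reconstruction of the matrices

Define an operator on covectors by
$$(\Omega_yf)(x)=\frac{\alpha(y)f(x)-\alpha(x)f(y)}{y-x},$$
and put $\hat\Omega_y=\Omega_y\otimes1-1\otimes\Omega_y$. Contracting (2.8) with $v_0$ gives $\nabla_y\eta=2\hat\Omega_yg$. Equations (2.7), (4.2) and (4.11) give $\nabla_yg=\hat\Omega_y\eta/c$. With $\kappa^2=2c$, the nonzero tensor $K=g+\eta/\kappa\in U\otimes U$ therefore satisfies
$$\nabla_yK=\frac2\kappa\,\hat\Omega_yK.\tag{4.12}$$

Suppose that $K$ has rank two. Then $U$ is preserved by both $\nabla_y-2\Omega_y/\kappa$ and $\nabla_y+2\Omega_y/\kappa$. So $U$ is constant and is preserved by $\Omega_y$. The coefficient of $y^{-3}$ in $\Omega_y$ shows that
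$$\sum_j\big(c\,t_jf_j-f(v_1)\alpha_j\big)dt_j\in U\qquad\text{for }f\in U.\tag{4.13}$$
Take a constant basis $f,h$ of $U$ and eliminate α. We find that $\sum_{j,k}t_jt_k(f_jh_k-f_kh_j)\,dt_j$ lies in $U$ for all $t$. Hence $dt_j-dt_k\in U$ whenever $f_jh_k\ne f_kh_j$.

These pairs connect the set $J$ of indices with $(f_j,h_j)\neq(0,0)$. As $\dim U=2$, the set $J$ has three elements. For $j\notin J$, (4.13) gives $\alpha_j=0$. The $j$-th row of $G$ then vanishes, and $F_j=0$. So τ depends on at most three variables, contrary to our hypothesis.

Therefore $K$ has rank one. At a point $t^0$ write $K_{jk}=2f_j^+f_k^-$, where $\sum f_j^\pm=0$, and set
$$A_j(t^0)=\begin{pmatrix}\alpha_j/\kappa&f_j^+\\f_j^-&-\alpha_j/\kappa\end{pmatrix}.$$
Then ${\rm tr}A_jA_k=G_{jk}$ and $\sum_l{\rm tr}A_l[A_j,A_k]=\eta_{jk}$ at $t^0$. Solve (2.1) with these initial data. The pair $(\alpha,K)$ of this solution obeys the closed first-order system (4.2), (4.12), with the same initial value as ours. The two pairs coincide. So do the tensors $G$, and hence the τ-functions up to a constant factor. This proves Theorem 1.

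## 5. The case of exceptional exponents

Some restriction on the exponents is necessary. The value $c=\frac12$, which came from $m=3$ in (4.10), gives a true obstruction.

**Theorem 2.** *Let $n=5$ and $c_1=\dots=c_5=c=\frac12$. There is an admissible, non-elementary function of all five variables which is not a τ-function, but satisfies every homogeneous quadratic differential equation obeyed by all τ-functions with these exponents.*

Put $V=\prod_{j<k}t_{jk}$, $\pi_j=\prod_{k\ne j}t_{jk}$, and
$$\sigma_{jk}=\frac{V^{1/2}\,t_{jk}^2}{\pi_j\pi_k},\qquad\tau^a=\sum_{j<k}a_ja_k\sigma_{jk}.\tag{5.1}$$
Lagrange interpolation gives $\sum_k\sigma_{jk}=\sum_kt_k\sigma_{jk}=0$.

We first check that $\tau^a$ is a τ-function for generic constants $a_j$. This is an instance of a Schlesinger transformation [11]. Let $W$ be the space of rows of two polynomials of degrees at most 2 and 1, and let $k_j=(1,a_j)^T$. By Laplace expansion, the determinant $Z$ of the five functionals $r\mapsto r(t_j)k_j$ on $W$ is $\pm V^{1/2}\tau^a$.

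Where $Z\ne0$, there is a unique polynomial matrix $Y=(1+O(1/x))\,{\rm diag}(x^3,x^2)$ with $Y(t_j)k_j=0$. Its determinant is $\prod(x-t_j)$, and the residue of $Y^{-1}$ at $t_j$ is $k_jm_j$ for some row $m_j$. Liouville's theorem gives
$$Y'Y^{-1}=\sum_j\frac{\tilde A_j}{x-t_j},\qquad\partial_jY\,Y^{-1}=-\frac{\tilde A_j}{x-t_j}.$$
The $\tilde A_j$ thus solve (2.1). They have rank one, trace one and sum ${\rm diag}(3,2)$. The rows $m_jY/(x-t_j)$ form the basis of $W$ dual to the five functionals, so
$$\partial_j\log Z=\tfrac12m_jY''(t_j)k_j=\tfrac12\,{\rm Res}_{t_j}{\rm tr}(Y'Y^{-1})^2=\sum_{k\neq j}\frac{{\rm tr}\tilde A_j\tilde A_k}{t_{jk}}.$$
Hence $A_j=\tilde A_j-\frac12$ has the required exponents, and its τ-function is $ZV^{-1/2}=\pm\tau^a$.

Now let $B$ be a symmetric bilinear differential operator with $B(\tau^a,\tau^a)=0$ for generic $a$. The coefficients of $a_j^2a_ka_l$ give $B(\sigma_{jk},\sigma_{jl})=0$, including when $k=l$. Since $\sum_k\sigma_{jk}=0$, any two of $B(\sigma_{12},\sigma_{34})$, $B(\sigma_{12},\sigma_{35})$, $B(\sigma_{12},\sigma_{45})$ have sum zero. All three therefore vanish, and likewise for other indices. So $B$ vanishes on the whole linear span of the $\sigma_{jk}$.

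Fix a point $t^0$ and take $a=t^0$. Then $\tau^a=\sum_{j<k}(t_j-t_j^0)(t_k-t_k^0)\sigma_{jk}$. At $t^0$, the tensor $G$ of $\tau=\sigma_{12}+\lambda\tau^a$ is that of $\sigma_{12}$ plus $\lambda t_{jk}^2\sigma_{jk}/\sigma_{12}$. The $5\times5$ matrix $(t_{jk}^4)$ is invertible, so $G$ has rank five for generic λ. A matrix ${\rm tr}A_jA_k$ has rank at most three, so τ is not a τ-function. For generic λ it depends on all the variables and has zeros off the diagonals, so it is not elementary. This proves Theorem 2.

The geometry behind this example is classical. The invariants of six points on a line define the Segre cubic, which lies on no quadric [12].

The trilinear equation has no exceptional exponents.

**Theorem 3.** *Let the exponents be arbitrary. Let τ be admissible and not elementary, with ${\rm rank}\,G\ge3$, and suppose that at least five of the covectors $G(\partial_1,\cdot),\dots,G(\partial_n,\cdot),\alpha$ are not identically zero. Then τ is a τ-function of (2.1) if and only if $e=0$ for all $x_1,\dots,x_4$.*

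Necessity was shown in Section 2. For the converse, take five distinct points. Let $P_\mu$ be the value of $G_{x_\mu}\wedge T$ on the other four in their natural order, multiplied by $(-1)^\mu\prod_{\nu\ne\mu}x_{\mu\nu}$. With $E=0$, equation (2.10) reads $\sum_{\rm cyc}x_{23}^3P_1=0$, and the same holds for every triple. So the exterior product of $P$ with the 2-form $(x_{\mu\nu}^3)$ vanishes. That form has rank four, hence $P=0$.

Every row of $G$ therefore divides $T$. On an open set, $G$ has rank three and $T$ spans the third exterior power of its row space. There we can write $G_{jk}={\rm tr}B_jB_k$ with holomorphic $B_j\in sl_2$, and $T=\lambda T^0$ with $T^0_{jkl}={\rm tr}B_j[B_k,B_l]$ and $\lambda\ne0$.

By (2.7), the variations $\nabla_yB_j$ and $\lambda[B(y),B_j]/(y-t_j)$ change $G$ in the same way. They thus differ by an infinitesimal conjugation, and $\nabla T^0=\lambda Q$. The equation $E=0$ becomes
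$$\nabla\lambda\otimes T^0=(1-\lambda^2)Q.$$
If $\lambda^2=1$ at some point, take $A_j=\lambda B_j$ as initial data for (2.1). Uniqueness for the closed system (2.7), $\nabla T=Q$ then gives the result.

Otherwise $\nabla T^0$ is proportional to $T^0$, and the row space of $G$ is constant. The $B_j$ are then the images of constant vectors $b_j\in\mathbb C^3$ under a $t$-dependent isomorphism. Differentiate a relation $\sum r_jB_j=0$ with constant coefficients and take the residue at $y=t_k$:
$$\sum_{j\neq k}\frac{(r_j-r_k)\,b_k\wedge b_j}{t_{kj}}=0.$$
Each term vanishes separately. The $b_j$ are not all collinear, so $r_j$ takes a single value on the indices with $b_j\ne0$. There are therefore either three nonzero $B_j$, or four with sum zero. Both cases contradict the hypothesis, and Theorem 3 follows.

## 6. Conclusion

The bilinearization of P$_{\rm VI}$ extends to the Garnier systems in any number of variables, with one τ-function and without raising the order above four. Under the stated nondegeneracy conditions, equations (2.2) and (3.2) are equivalent to the Schlesinger system for all but finitely many choices of exponents. The trilinear equation covers the remaining choices. This answers the question of [8].

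Theorem 2 shows that $c=\frac12$ cannot be removed from (3.3). We do not know whether $0$, $\frac43$ and $\frac{35}{12}$ are true exceptions. They arise at a step that uses only the quadruples with one point at infinity, and the other quadruples may eliminate them. It also remains to follow (3.2) through the confluences that lead to the degenerate Garnier systems, and to find a $q$-difference analogue from which it could be obtained as in [1].
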